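\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\Lam}{\Lambda}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\rmp}{\mathrm{p}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{examp}[equation]{Example}

\begin{document}

\title[Graded dimensions without categorification]
{Graded dimensions for the cyclotomic quiver Hecke superalgebras without categorification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of Hu and Shi's formula for the $(\Z\times\Z_2)$-graded dimension of the cyclotomic quiver Hecke superalgebra $\RR^\Lam(\beta)$, for an arbitrary Cartan superdatum, arbitrary polynomials $Q_{i,j}$, and all $\Lam\in P^+$ and $\beta\in Q_n^+$. The original proof rests on the supercategorification theorem of Kang, Kashiwara and Oh. Ours uses only the defining relations and the standard basis of the non-cyclotomic algebra. Its key step is that a map between free $\bk[T]$-modules of the same finite rank is injective if its cokernel is finite dimensional.
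\end{abstract}

\maketitle

\section{Introduction}

Khovanov and Lauda \cite{KL} and Rouquier \cite{Rou} defined the quiver Hecke algebras in order to categorify quantum groups, and Kang and Kashiwara \cite{KK} proved that their cyclotomic quotients categorify the integrable highest weight modules. The super analogues $\RR(\beta)$ and $\RR^\Lam(\beta)$ are due to Kang, Kashiwara and Tsuchioka \cite{KKT}. The corresponding supercategorification theorem was established by Kang, Kashiwara and Oh in \cite{KKO1,KKO2}.

Hu and Shi found a closed formula for the graded dimension of $\RR^\Lam(\beta)$, first in the purely even case \cite{HS1} and then in general \cite{HS2}. They use \cite[Theorem 8.14]{KKO2} to identify this dimension with a matrix coefficient of a highest weight module, and then compute the coefficient. The aim of this paper is to prove the formula directly. We first set up its statement; the standard notation is recalled in Section 2.

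Let $q$ be an indeterminate and let $\pi$ be a symbol with $\pi^2=1$. For $i\in I$ and $m\in\Z$, put
$$
q_i:=q^{d_i},\qquad \pi_i:=\pi^{\rmp(i)},\qquad
[m]_i^\pi:=\frac{(\pi_iq_i)^m-q_i^{-m}}{\pi_iq_i-q_i^{-1}}\in\Z[\pi][q^{\pm1}].
$$

\begin{dfn}
The $(q,\pi)$-dimension of a $(\Z\times\Z_2)$-graded space $M$ with finite dimensional components is
$\dim_q^\pi M:=\sum_{d\in\Z}(\dim M_{d,\bar0}+\pi\dim M_{d,\bar1})q^d$.
For $\nu,\nu'\in I^n$, let $\Sym(\nu,\nu')$ be the set of $w\in\Sym_n$ such that $\nu'_{w(j)}=\nu_j$ for all $j$. For $w\in\Sym_n$ and $1\le t\le n$, set
$$
N^\Lam(w,\nu,t):=\Bigl\la h_{\nu_t},\Lam-\sum_{\substack{j<t\\ w(j)<w(t)}}\alpha_{\nu_j}\Bigr\ra,\qquad
\rmp(w,\nu,t):=\sum_{\substack{j<t\\ w(j)>w(t)}}\rmp(\nu_j).
$$
\end{dfn}

\begin{thm}[{\cite[Theorem 1.2]{HS2}}]\label{main}
For all $\Lam\in P^+$, $\beta\in Q_n^+$ and $\nu,\nu'\in I^\beta$,
$$
\dim_q^\pi e(\nu)\RR^\Lam(\beta)e(\nu')=\sum_{w\in\Sym(\nu,\nu')}\prod_{t=1}^n
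\Bigl([N^\Lam(w,\nu,t)]^\pi_{\nu_t}\,q_{\nu_t}^{N^\Lam(1,\nu,t)-1}\,\pi_{\nu_t}^{\rmp(w,\nu,t)}\Bigr).
$$
\end{thm}

The non-vanishing criterion of Hu and Shi is an immediate consequence.

\begin{cor}[{\cite[Corollary 1.3]{HS2}}]\label{maincor}
The idempotent $e(\nu)$ vanishes in $\RR^\Lam(\beta)$ exactly when $\sum_{w\in\Sym(\nu,\nu)}\prod_{t=1}^nN^\Lam(w,\nu,t)=0$.
\end{cor}

The only result that we quote is the standard basis theorem for the non-cyclotomic algebra (Proposition \ref{PBW}), which does not involve $\Lam$. We write $e(\nu)\RR^\Lam(\beta)$ as the cokernel of a map $\Phi\colon K_1\to K_0$. Here $K_1$ and $K_0$ are obtained from one module over a smaller cyclotomic algebra by adding a strand on the left and on the right, respectively. Dots on the new strand make them free $\bk[T]$-modules of the same finite rank. The cokernel is finite dimensional, so $\Phi$ is injective. Subtracting $(q,\pi)$-dimensions then produces the last factor in Theorem \ref{main}.

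The map $\Phi$, the $\bk[T]$-action and the resulting exact sequence are due to Kang and Kashiwara \cite[\S4]{KK}; see \cite[\S\S7--8]{KKO1} for the super case. The three lemmas of Section 3 and the description of the cokernel are also known in substance from those papers, and we include full proofs. The difficult point there is the injectivity of $\Phi$. It is obtained by building a map in the opposite direction out of intertwiners, and showing by an inductive calculation that the composite is a monic polynomial. What is new here, to our knowledge, is that a comparison of ranks replaces this construction. As a result we never have to determine a sign, or the correction term in the braid relation. Moreover, we read the formula off the exact sequence, so the later stages of the earlier proof are not needed either. These are the exactness of cyclotomic induction, the $\mathfrak{sl}_2$-relations between the functors, the identification of the Grothendieck group, and the computation in the quantum superalgebra. For a different homological description of $\RR^\Lam(\beta)$ in the even case, which we do not use, see the dg-algebras of Naisse and Vaz \cite{NV}.

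Section 2 contains the definitions. In Section 3 we establish the exact sequence, and in Section 4 we deduce Theorem \ref{main} and Corollary \ref{maincor}.

\section{Preliminary}

We work in the setting of \cite{HS2}. The ground field $\bk$ has characteristic different from $2$. A Cartan superdatum consists of
\begin{itemize}
\item a generalised Cartan matrix $(a_{ij})_{i,j\in I}$ and positive integers $d_i$ such that $d_ia_{ij}=d_ja_{ji}$;
\item a free abelian group $P$, linearly independent elements $\alpha_i\in P$, and elements $h_i\in\operatorname{Hom}(P,\Z)$ with $\la h_i,\alpha_j\ra=a_{ij}$;
\item a parity function $\rmp\colon I\to\{0,1\}$ such that $a_{ij}$ is even whenever $\rmp(i)=1$.
\end{itemize}
Let $P^+$ be the set of $\Lam\in P$ with $\la h_i,\Lam\ra\ge0$ for all $i$, and fix $\Lam\in P^+$. Let $Q_n^+$ be the set of sums of $n$ simple roots $\alpha_i$, and put $I^\beta:=\{\nu\in I^n\mid\sum_k\alpha_{\nu_k}=\beta\}$ for $\beta\in Q_n^+$. The algebra $\RR^\Lam(\beta)$ involves only the indices that occur in $\beta$, so there is no loss in assuming that $I$ is finite.

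Put $Q_{i,i}:=0$. For $i\ne j$, fix $Q_{i,j}(u,v)=\sum_{r,s\ge0}t_{i,j;(r,s)}u^rv^s$ with coefficients in $\bk$. We require that $t_{i,j;(r,s)}=t_{j,i;(s,r)}$, that $t_{i,j;(-a_{ij},0)}\neq0$, and that $t_{i,j;(r,s)}=0$ unless $rd_i+sd_j=-d_ia_{ij}$ and $r\rmp(i)$ is even. In particular, for $i\neq j$ the polynomial $Q_{i,j}(0,v)$ is a nonzero scalar multiple of $v^{-a_{ji}}$.

\begin{dfn}[\cite{KKT}]
The quiver Hecke superalgebra $\RR(n)$ is generated over $\bk$ by orthogonal idempotents $e(\nu)$ ($\nu\in I^n$) with sum $1$, and by $x_1,\dots,x_n,\tau_1,\dots,\tau_{n-1}$. Writing $p_k=\rmp(\nu_k)$ and $s_k=(k,k+1)$, the relations are
\begin{gather*}
x_ke(\nu)=e(\nu)x_k,\qquad \tau_ke(\nu)=e(s_k\nu)\tau_k,\\
x_kx_le(\nu)=(-1)^{p_kp_l}x_lx_ke(\nu)\quad(k\ne l),\\
\tau_kx_le(\nu)=(-1)^{p_kp_{k+1}p_l}x_l\tau_ke(\nu)\quad(l\ne k,k+1),\\
\tau_k\tau_le(\nu)=(-1)^{p_kp_{k+1}p_lp_{l+1}}\tau_l\tau_ke(\nu)\quad(|k-l|>1),\\
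(\tau_kx_{k+1}-(-1)^{p_kp_{k+1}}x_k\tau_k)e(\nu)=\delta_{\nu_k,\nu_{k+1}}e(\nu),\\
(x_{k+1}\tau_k-(-1)^{p_kp_{k+1}}\tau_kx_k)e(\nu)=\delta_{\nu_k,\nu_{k+1}}e(\nu),\\
\tau_k^2e(\nu)=Q_{\nu_k,\nu_{k+1}}(x_k,x_{k+1})e(\nu),\\
(\tau_{k+1}\tau_k\tau_{k+1}-\tau_k\tau_{k+1}\tau_k)e(\nu)=C_{k,\nu}\,e(\nu).
\end{gather*}
Here $C_{k,\nu}$ is a polynomial in $x_k,x_{k+1},x_{k+2}$, and is zero unless $\nu_k=\nu_{k+2}$. In that case, with $\Delta=Q_{\nu_k,\nu_{k+1}}(x_{k+2},x_{k+1})-Q_{\nu_k,\nu_{k+1}}(x_k,x_{k+1})$, it equals
$$
\frac{\Delta}{x_{k+2}-x_k}\quad\text{if }p_k=0,\qquad
(-1)^{p_{k+1}}(x_{k+2}-x_k)\frac{\Delta}{x_{k+2}^2-x_k^2}\quad\text{if }p_k=1.
$$
For $n\ge1$, let $J_n$ be the two-sided ideal of $\RR(n)$ generated by
$$
a:=\sum_{\nu\in I^n}x_1^{\la h_{\nu_1},\Lam\ra}e(\nu).
$$
Put $\RR(0):=\bk$ and $J_0:=0$. The cyclotomic quotient is $\RR^\Lam(n):=\RR(n)/J_n$, and $\RR^\Lam(\beta)$ is its summand cut out by the central idempotent $\sum_{\nu\in I^\beta}e(\nu)$.
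\end{dfn}

These algebras are $(\Z\times\Z_2)$-graded. We say that an element of degree $d$ and parity $p$ has \emph{bidegree} $\pi^pq^d$. Then $e(\nu)$, $x_ke(\nu)$ and $\tau_ke(\nu)$ have bidegrees $1$, $z_{\nu_k}$ and $c_{\nu_k,\nu_{k+1}}$, where
$$
z_i:=\pi_iq_i^2,\qquad c_{i,j}=c_{j,i}:=\pi_i^{\rmp(j)}q_i^{-a_{ij}}.
$$
Since $\pi_i^{a_{ij}}=1$, the definitions give
\begin{equation}\label{cz}
c_{i,j}^2=z_i^{-a_{ij}},\qquad \frac{1-z_i^m}{1-z_i}=q_i^{m-1}[m]_i^\pi\quad(m\in\Z).
\end{equation}

\begin{prop}[{\cite[Corollary 3.15]{KKT}}]\label{PBW}
Choose any reduced expression $w=s_{k_1}\cdots s_{k_l}$ for each $w\in\Sym_n$, and put $\tau_w:=\tau_{k_1}\cdots\tau_{k_l}$. Then the elements $e(\nu)x_1^{m_1}\cdots x_n^{m_n}\tau_w$, with $\nu\in I^n$, $m_1,\dots,m_n\ge0$ and $w\in\Sym_n$, form a $\bk$-basis of $\RR(n)$.
\end{prop}

A \emph{word} is a possibly empty product of the generators $x_k$ and $\tau_k$. If $u$ is a word, then $e(\nu)u=ue(\nu')$ for some $\nu'$. The ideal $J_n$ is spanned by those elements $e(\nu)u$ which belong to it. Finally, let $1\le j<n$, let $u$ be a word in $x_1,\dots,x_j,\tau_1,\dots,\tau_{j-1}$, and let $v$ be a word in the $x_k,\tau_k$ with $k>j$. The relations show that
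\begin{equation}\label{far}
e(\nu)uv=\pm e(\nu)vu,\qquad e(\nu)av=\pm e(\nu)va.
\end{equation}

\section{An exact sequence}

\begin{lem}\label{finite}
The algebra $\RR^\Lam(n)$ is finite dimensional.
\end{lem}

\begin{proof}
By Proposition \ref{PBW}, it suffices to show that each $x_k$ is nilpotent in $\RR^\Lam(n)$. This is clear for $k=1$. Suppose that $x_k^m=0$ with $m\geq1$ and $k<n$. Fix $\nu\in I^n$ and write $x,y,\tau,e$ for $x_k,x_{k+1},\tau_k,e(\nu)$. Moving the first $\tau$ to the right, and using $\tau^2e=0$ when $\nu_k=\nu_{k+1}$, we get
$$
0=\tau x^m\tau e=\begin{cases}
\pm y^mQ_{\nu_k,\nu_{k+1}}(x,y)\,e,&\text{if }\nu_k\ne\nu_{k+1},\\
\sum_{r+s=m-1}\pm x^ry^s\,\tau e,&\text{if }\nu_k=\nu_{k+1}.
\end{cases}
$$
Put $f=e$ in the first case and $f=\tau e$ in the second, and let $S$ be the unital subalgebra generated by $x$ and $y$. In both cases $f=ef$, and $y^df\in xSf$ for some $d\ge0$. As $xye=\pm yxe$, iteration gives $y^{dm}f\in x^mSf=0$. In the second case $e=fy\pm xf$. Hence $y^{dm}e=0$ in both cases, and $y$ is nilpotent.
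\end{proof}

For the rest of the paper, fix $n\ge0$ and write $R:=\RR(n+1)$. We regard $\RR(n)$ as a subalgebra of $R$ via $x_k\mapsto x_k$, $\tau_k\mapsto\tau_k$ and $e(\mu)\mapsto\sum_je(\mu,j)$. A second embedding $r\mapsto r^+$ is given by $x_k^+=x_{k+1}$, $\tau_k^+=\tau_{k+1}$ and $e(\mu)^+=\sum_je(j,\mu)$. Consider the right ideals
$$
L_0:=J_nR,\qquad L_1:=J_n^+R.
$$
Both are stable under left multiplication by the $e(\nu)$. Clearly $\RR(n)L_0\subseteq L_0$, and \eqref{far} gives $x_{n+1}L_0\subseteq L_0$ and $x_1L_1\subseteq L_1$. Fix $\mu\in I^n$ and $i\in I$, and define graded right $R$-modules
$$
K_0:=e(\mu,i)R/e(\mu,i)L_0,\qquad K_1:=e(i,\mu)R/e(i,\mu)L_1.
$$
Choose a set $B\subset\RR(n)$ of elements of the form $e(\mu)u$, with $u$ a word, which maps bijectively onto a basis of $e(\mu)\RR^\Lam(n)$. It is finite by Lemma \ref{finite}. Below, $\tau_n\cdots\tau_k$ means $1$ if $k=n+1$, and $\tau_1\cdots\tau_{k-1}$ means $1$ if $k=1$.

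\begin{lem}\label{bases}
The spaces $K_0$ and $K_1$ have the respective bases
$$
\{e(\mu,i)\,x_{n+1}^m\,b\,\tau_n\cdots\tau_k\}\quad\text{and}\quad
\{e(i,\mu)\,x_1^m\,b^+\tau_1\cdots\tau_{k-1}\},
$$
both indexed by $m\ge0$, $b\in B$ and $1\le k\le n+1$.
\end{lem}

\begin{proof}
Each element of $\Sym_{n+1}$ is uniquely a product $w\cdot s_n\cdots s_k$ with $w$ fixing $n+1$, and the lengths add. So Proposition \ref{PBW} gives, for all $\mu$ and $i$,
\begin{equation}\label{coset}
e(\mu,i)R=\bigoplus_{m\ge0}\bigoplus_{k=1}^{n+1}e(\mu,i)\,x_{n+1}^m\,\RR(n)\,\tau_n\cdots\tau_k,
\end{equation}
where each summand is a copy of $e(\mu)\RR(n)$. By \eqref{far}, the subspace $e(\mu,i)J_nR$ is the same sum with $J_n$ in place of $\RR(n)$. This proves the claim for $K_0$. For $K_1$, argue in the same way with the products $w\cdot s_1\cdots s_{k-1}$, where $w$ fixes $1$.
\end{proof}

Set $\theta:=\tau_n\cdots\tau_1a\in R$. Note that $e(\mu,i)\theta=\theta e(i,\mu)$ for all $\mu$ and $i$.

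\begin{lem}\label{slide}
Let $\nu\in I^{n+1}$.
\begin{enumerate}
\item If a word $v$ of $R$ omits $\tau_j$ for some $1\le j\le n$, then $e(\nu)va\in L_0$.
\item For every word $u$ of $\RR(n)$, we have
$$
e(\nu)\theta u^+\equiv\pm e(\nu)u\theta,\qquad e(\nu)\theta x_1\equiv\pm e(\nu)x_{n+1}\theta\pmod{L_0}.
$$
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $v''$ be the product of the letters of $v$ with index greater than $j$, and $v'$ the product of the remaining letters, both in their original order. By \eqref{far} we have $e(\nu)va=\pm e(\nu)(v'a)v''$, and $v'a\in J_n$.

(2) Let $g$ be one of $x_1,\dots,x_{n+1},\tau_2,\dots,\tau_n$. In $e(\nu)\tau_n\cdots\tau_1a\,g$, move $g$ to the left. Up to sign, it passes $a$ and every distant $\tau_l$. The only other moves needed are
$$
\tau_jx_{j+1}\rightsquigarrow x_j\tau_j,\qquad
\tau_{j+1}\tau_j\tau_{j+1}\rightsquigarrow\tau_j\tau_{j+1}\tau_j,\qquad
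\tau_jx_j\rightsquigarrow x_{j+1}\tau_j.
$$
If $g=x_{j+1}$ with $j\ge1$, we use the first move once and $g$ emerges as $x_j$. If $g=\tau_{j+1}$, we use the second move once and $g$ emerges as $\tau_j$. If $g=x_1$, we use the third move for $j=1,\dots,n$ and $g$ emerges as $x_{n+1}$.

Each move is valid up to a sign and an error term, in which the left-hand side of the move is replaced by a polynomial in the $x_l$. That left-hand side contains the only $\tau_j$ of the whole word. So the error term lies in $L_0$ by (1). This proves the second congruence, and the first one when $u$ is a single letter. Since $\RR(n)L_0R\subseteq L_0$, the first congruence follows for all $u$ by moving one letter at a time.
\end{proof}

\begin{prop}\label{exact}
Left multiplication by $\theta$ induces a map $\Phi\colon K_1\to K_0$, and there is an exact sequence of right $R$-modules
$$
0\longrightarrow K_1\overset{\Phi}{\longrightarrow}K_0\longrightarrow e(\mu,i)\RR^\Lam(n+1)\longrightarrow0.
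$$
The surjection preserves the grading, and $\Phi$ has bidegree $z_i^{\la h_i,\Lam\ra}\prod_{l=1}^nc_{i,\mu_l}$.
\end{prop}

\begin{proof}
If $u$ is a word with $e(\mu)u\in J_n$, then Lemma \ref{slide}(2) gives
$$
\theta e(i,\mu)u^+\equiv\pm e(\mu,i)u\theta\equiv0\pmod{L_0}.
$$
Hence $\theta e(i,\mu)L_1\subseteq e(\mu,i)L_0$, and $\Phi$ is well defined. Its bidegree is that of $\theta e(i,\mu)$, which is as stated.

To identify the cokernel, we show that the right ideal $M:=L_0+\theta R$ equals $J_{n+1}$. Clearly $M\subseteq J_{n+1}$. By Lemma \ref{slide}(2), $M$ is stable under left multiplication by $\RR(n)$, by $x_{n+1}$ and by the $e(\nu)$. It contains $\tau_n\cdots\tau_ka$, by definition if $k=1$ and by Lemma \ref{slide}(1) if $1<k\le n+1$. So \eqref{coset} shows that $Ra\subseteq M$, and therefore $J_{n+1}=RaR\subseteq M$.

It remains to prove that $\Phi$ is injective. Let an indeterminate $T$ act on $K_0$ by left multiplication by $x_{n+1}$, and on $K_1$ by left multiplication by $\pm x_1$. We take the sign from the second congruence of Lemma \ref{slide}(2) for $\nu=(\mu,i)$, so that $\Phi$ is $\bk[T]$-linear. By Lemma \ref{bases}, both modules are free over $\bk[T]$ of the same finite rank $(n+1)|B|$. By Lemma \ref{finite}, the cokernel of $\Phi$ is finite dimensional, hence a torsion module. Thus $\bk(T)\otimes_{\bk[T]}\Phi$ is a surjection between vector spaces of the same finite dimension, and so it is injective. Since $K_1$ is free, $\Phi$ is injective.
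\end{proof}

\section{$(\Z\times\Z_2)$-graded dimensions}

For $\nu,\nu'\in I^m$, write $D(\nu,\nu'):=\dim_q^\pi e(\nu)\RR^\Lam(m)e(\nu')$. We compute in the ring of Laurent series $\Z[\pi]((q))$.

\medskip
\noindent{\bf Proof of Theorem \ref{main}:}
We use induction on the length of $\nu$. For the empty sequence both sides are $1$. Let $\nu=(\mu,i)\in I^{n+1}$, and let $\nu'$ be a rearrangement of $\nu$. Write $\nu'\setminus k$ for $\nu'$ with its $k$-th entry deleted.

In either basis of Lemma \ref{bases}, the element indexed by $(m,b,k)$ is fixed by right multiplication by $e(\nu')$ if $\nu'_k=i$ and $b=b\,e(\nu'\setminus k)$, and is killed by it otherwise. In $K_0$ the strand labelled $i$ crosses the strands in positions $l>k$ of $\nu'$, and in $K_1$ it crosses those in positions $l<k$. Therefore
\begin{align*}
\dim_q^\pi K_0e(\nu')&=\frac1{1-z_i}\sum_{k:\,\nu'_k=i}D(\mu,\nu'\setminus k)\prod_{l>k}c_{i,\nu'_l},\\
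\dim_q^\pi K_1e(\nu')&=\frac1{1-z_i}\sum_{k:\,\nu'_k=i}D(\mu,\nu'\setminus k)\prod_{l<k}c_{i,\nu'_l}.
\end{align*}
By Proposition \ref{exact}, $D(\nu,\nu')$ is the first expression minus the second one multiplied by the bidegree of $\Phi$. For any $k$ with $\nu'_k=i$, that bidegree is $z_i^{\la h_i,\Lam\ra}\prod_{l\ne k}c_{i,\nu'_l}$. Put $N_k:=\la h_i,\Lam-\sum_{l<k}\alpha_{\nu'_l}\ra$. Using $c_{i,j}^2=z_i^{-a_{ij}}$, we obtain
\begin{equation}\label{rec}
D(\nu,\nu')=\sum_{k:\,\nu'_k=i}D(\mu,\nu'\setminus k)\cdot\frac{1-z_i^{N_k}}{1-z_i}\prod_{l>k}c_{i,\nu'_l}.
\end{equation}

An element $w\in\Sym(\nu,\nu')$ amounts to a pair $(k,\bar w)$ with $\nu'_k=i$ and $\bar w\in\Sym(\mu,\nu'\setminus k)$. Here $k=w(n+1)$, and $\bar w(1),\dots,\bar w(n)$ are in the same relative order as $w(1),\dots,w(n)$. For $t\le n$, the $t$-th factor in the theorem is therefore the same for $(w,\nu)$ as for $(\bar w,\mu)$. For $t=n+1$ we have
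$$
N^\Lam(w,\nu,t)=N_k,\qquad N^\Lam(1,\nu,t)=N_k-\sum_{l>k}a_{i\nu'_l},\qquad \rmp(w,\nu,t)=\sum_{l>k}\rmp(\nu'_l).
$$
By \eqref{cz}, the last factor is thus
$$
[N_k]_i^\pi\,q_i^{N_k-1}\prod_{l>k}\pi_i^{\rmp(\nu'_l)}q_i^{-a_{i\nu'_l}}
=\frac{1-z_i^{N_k}}{1-z_i}\prod_{l>k}c_{i,\nu'_l},
$$
which is the coefficient of $D(\mu,\nu'\setminus k)$ in \eqref{rec}. Substituting the induction hypothesis into \eqref{rec} gives the formula for $D(\nu,\nu')$.
\qed

\medskip
\noindent{\bf Proof of Corollary \ref{maincor}:}
At $q=\pi=1$, the Laurent polynomial $[m]_i^\pi$ takes the value $m$. So by Theorem \ref{main} the sum in the corollary is $\dim e(\nu)\RR^\Lam(\beta)e(\nu)$, which is zero exactly when $e(\nu)=0$.
\qed

\begin{examp}
Let $I=\{i\}$ with $\rmp(i)=1$ and $d_i=1$, and put $\ell=\la h_i,\Lam\ra$ and $z=\pi q^2$. Then $\RR^\Lam(n)$ is the cyclotomic odd nilHecke algebra of level $\ell$. Here $c_{i,i}=z^{-1}$ and $N_k=\ell-2(k-1)$, so the coefficients in \eqref{rec} add up to $(1+z^{-1}+\dots+z^{-n})(1-z^{\ell-n})/(1-z)$. Hence
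$$
\dim_q^\pi\RR^\Lam(n)=\prod_{j=0}^{n-1}(1+z^{-1}+\dots+z^{-j})\,\frac{1-z^{\ell-j}}{1-z}.
$$
At $z=1$ this gives the dimension $n!\,\ell(\ell-1)\cdots(\ell-n+1)$ used in \cite[\S4]{HS2}.
\end{examp}

\end{document}
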